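# Which degrees form a minimal pair with an ω-REA set?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerdes constructed a noncomputable ω-REA set forming a minimal pair with $0'$, and Shore observed that none forms a minimal pair with $0''$. We close the gap: a noncomputable set forms a minimal pair with some ω-REA set if and only if it does not compute $0''$. Three fixed ω-REA sets witness all instances, and two cannot. The main step is an ω-REA set all of whose noncomputable predecessors join $0'$ to $0''$.

## 1. Introduction

A set $C$ is *ω-REA* if there is a computable $f$ with
$$C^{[n]}=W_{f(n)}^{C^{[<n]}}\quad\text{for all } n.$$
These sets, and the α-REA sets for computable ordinals α, were introduced by Jockusch and Shore [JS]. Write $C\wedge X=0$ if every set computable from both $C$ and $X$ is computable. For noncomputable $C$ and $X$, this says that they form a minimal pair.

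### Previously known results

Shore observed that every noncomputable ω-REA set computes a noncomputable set below $0''$, and asked whether $0''$ can be replaced by $0'$. Gerdes [G1] proved the following.

* There is a noncomputable ω-REA set $C$ with $C\wedge 0'=0$.
* No noncomputable α-REA set $C$ satisfies $C\wedge 0''=0$.

I know of no later strengthening. These results leave open the degrees that are neither below $0'$ nor above $0''$.

### New results

**Theorem A.** *There are noncomputable ω-REA sets $C,A_0,A_1\le_T 0''$ such that the following are equivalent for every set $X$.*

1. $0''\not\le_T X$.
2. *$C\wedge X=0$, or $A_0\wedge X=0$, or $A_1\wedge X=0$.*
3. *$D\wedge X=0$ for some computable ordinal α and some noncomputable α-REA set $D$.*

*Moreover, $C\oplus 0'\equiv_T0''$, and $C\wedge X=0$ whenever $0''\not\le_T X\oplus 0'$. So the single set $C$ is a complement, in the degrees below $0''$, of every $X$ with $0'\le_T X<_T0''$.*

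Gerdes's theorem is the instance $X=0'$. The set $C$ comes from the following jump inversion theorem.

**Theorem B.** *For every $\Sigma^0_2$ set $S$ there is an ω-REA set $C_S$ of 1-generic degree such that every noncomputable $B\le_T C_S$ satisfies*
$$B\oplus 0'\equiv_T B'\equiv_T S\oplus 0'.$$

Thus, for $X\ge_T0'$, we have $C_S\wedge X=0$ if and only if $S\not\le_T X$. Taking $S>_T0'$ with $S'\equiv_T0''$ gives a low$_2$ ω-REA set forming a minimal pair with $0'$.

The other two witnesses come from an auxiliary result.

**Proposition C.** *There are noncomputable ω-REA sets $A_0,A_1\le_T0'$ such that $B_0\oplus B_1\equiv_T0'$ for all noncomputable $B_0\le_TA_0$ and $B_1\le_TA_1$.*

Without the words "ω-REA", this follows from the known fact that $0'$ is the join of two minimal degrees (see [EL] for a more general theorem). We give a direct proof of the version we need.

Theorem A is optimal in two respects, even for the larger class of $\Pi^0_2$ singletons. Every ω-REA set is a $\Pi^0_2$ singleton, since its defining equations form a $\Pi^0_2$ condition with a unique solution.

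**Theorem D.**

1. *There is $X\not\ge_T0'$ such that no noncomputable $\Pi^0_2$ singleton $D$ satisfies both $D\wedge 0'=0$ and $D\wedge X=0$.*
2. *For any two noncomputable $\Pi^0_2$ singletons $D_0,D_1$ there is $X\not\ge_T0''$ such that neither $D_0\wedge X=0$ nor $D_1\wedge X=0$.*

So the witness for $X$ cannot always be chosen to work for $0'$ as well, and three witnesses are necessary.

### Methods

The main tool is Lemma 3, which shows that certain finite extension constructions below $0''$ produce ω-REA degrees. It combines two earlier ideas. One is to list guesses in reverse order, as in the comparison of the difference and REA hierarchies by Lachlan and by Jockusch and Shore [JS]. The other is Gerdes's use of an earlier column to cancel enumerations into a later one [G1].

We also use Spector's splitting method [Sp] and coding in the style of Friedberg's jump inversion. Section 6 uses the familiar method of computing generics from escaping functions; compare [AGM].

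## 2. Preliminaries

Strings belong to $\omega^{<\omega}$ unless stated otherwise. We write $\sigma\preceq\tau$ and $\sigma\prec g$ for initial segments.

Let $\Phi_e^\sigma$ be the longest binary string, of length at most $|\sigma|$, each of whose bits is computed by machine $e$ with oracle $\sigma$ within $|\sigma|$ steps. We call it the *$e$-image* of $\sigma$. It is computable from $e$ and $\sigma$, and monotone in $\sigma$.

We use these standard facts about genericity (see [DH]).

* **(G1)** There is a 1-generic set below $0'$. The join of finitely many distinct columns of a 1-generic set is 1-generic.
* **(G2)** If $G$ is 1-generic relative to $Y$, then so is every finite variant of $G$. Also $G$ is noncomputable and $(Y\oplus G)'\equiv_TY'\oplus G$. In particular $Y'\not\le_TY\oplus G$.
* **(G3)** If $A$ is c.e. in $Y$ and $A\not\le_TY$, then $A\oplus Y$ computes a set that is 1-generic relative to $Y$.

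### Bounded procedures

A function is *ω-c.e.* if it has a computable approximation with a computable bound on the number of changes at each argument.

Consider an algorithm that may ask questions "is there $y$ with $Q(y)$?", where $Q$ is decidable. The answer is either "no" or the least such $y$. Call the algorithm a *bounded procedure* if there is a computable $q$ such that on input $x$ it halts after at most $q(x)$ questions, even if some questions are falsely answered "no".

**Lemma 1.** *The function computed by a bounded procedure from true answers has a computable approximation with at most $2^{q(x)}$ changes at $x$.*

*Proof.* At time $t$, run the procedure and answer each question by searching $y\le t$. Record the answers as a binary string, with 0 for "no" and 1 otherwise, padded with zeros to length $q(x)$. If the runs at times $t$ and $t+1$ differ, their first difference is a "no" replaced by a witness. So the string increases lexicographically. For large $t$ the run is the true one. ∎

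### Splittings

Call $\sigma$ *$(e,N)$-wide* if it has $N$ extensions with pairwise incomparable $e$-images. This is a $\Sigma^0_1$ property.

**Lemma 2.**

(a) *If $B=\Phi_e^g$ is a noncomputable set, then every $\sigma\prec g$ is $(e,N)$-wide for every $N$.*

(b) *If $\rho_0,\dots,\rho_{N-1}$ are all $(e,N)$-wide, then there are $\rho'_j\succeq\rho_j$ $(j<N)$ with pairwise incomparable $e$-images.*

*Proof.* (a) Consider the $e$-images of extensions of $\sigma$. They form a c.e. set containing arbitrarily long initial segments of $B$. For each $m$, one of them extends $B{\upharpoonright}m$ without being an initial segment of $B$, since otherwise $B$ would be computable. Choose such images successively, each time with $m$ larger than the lengths of those already chosen. They are pairwise incomparable.

(b) It suffices to show that any $N$ finite antichains of strings, each of size at least $N$, have pairwise incomparable representatives. Choose a longest string $\beta$ in their union, and let it represent an antichain containing it. A member of another antichain is comparable with $\beta$ only if it is an initial segment of $\beta$, so each antichain has at most one such member. Delete these members and apply induction to the other $N-1$ antichains. ∎

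The *refining step for $e$*, applied to a tuple $(\rho_j)_{j<N}$, asks whether each $\rho_j$ is $(e,N)$-wide.

* If all answers are positive, the step *succeeds*. It replaces the tuple by the first tuple as in Lemma 2(b), in a fixed effective listing.
* Otherwise it *fails at $j$*, for the least $j$ answered "no", and leaves the tuple unchanged.

The step halts even under false negative answers. If it is known to succeed, its result can be computed without asking any questions.

## 3. A criterion for having ω-REA degree

Put $I(0)=\omega$, and $I(c)=\{x:x<c-1\}$ for $c\ge1$. Call $w:\omega\to\omega$ *admissible* if the sets $V_n=I(w(n))$ are uniformly c.e. In that case, let $V_{n,t}$ be the finite part of $V_n$ enumerated by time $t$.

A *description of length $\ell$* is a triple $d=(n,\tau^0,\tau^1)$ with $|\tau^0|=|\tau^1|=\ell$. For $c\in\omega$ put
$$d[c]=\tau^{\min(c,1)}{}^\frown c .$$
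Given $w$ and $g\in\omega^\omega$, call $d$ *correct* if $d[w(n)]\prec g$.

**Lemma 3.** *Let $w$ be admissible, $g\in\omega^\omega$, and $b$ computable. Suppose that there is an algorithm which, for each $k$, on input $g{\upharpoonright}k$ enumerates a nonempty finite sequence of descriptions $d_0,\dots,d_r$ such that*

* $r<b(k)$;
* *their lengths satisfy $k\le\ell_0\le\dots\le\ell_r$;*
* *$d_r$ is correct.*

*Then $g$ is Turing equivalent to an ω-REA set.*

The algorithm need not halt or indicate which description is last.

*Proof.* For each $k$ we define a block of $4b(k)$ sets with the following properties, uniformly in $k$ and in the position within the block.

1. Each set is computable from $g$.
2. Given $g{\upharpoonright}k$, each set is c.e. in the join of the earlier sets of the block.
3. $g{\upharpoonright}(k+1)$ is computable from the last set of the block.

This suffices. List the blocks consecutively as the columns of a set $C$. Properties 1 and 3 give $C\equiv_Tg$. By property 3, $g{\upharpoonright}k$ is uniformly computable from the columns preceding block $k$. So property 2 and the s-m-n theorem show that $C$ is ω-REA.

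Fix $k$ and write $b=b(k)$. For $j\le r$, let $n_j$ be the first component of $d_j$, let $t_j$ be the step at which $d_j$ is enumerated, and let $c_j=g(\ell_j)$. Define
$$
\begin{aligned}
R_j&=\{t\ge t_j:\ d_j[c_j]\not\prec g\ \text{ or }\ V_{n_j,t}\not\subseteq I(c_j)\},\\
U_j&=\{\langle t_j,x\rangle: x\in I(c_j)\},\\
F_j&=\{t_j\}\text{ if }c_j>0,\text{ and }F_j=\emptyset\text{ otherwise},\\
P_j&=\{\langle t_j,\ g{\upharpoonright}(\ell_j+1)\rangle\}.
\end{aligned}
$$
For $r<j\le b$, let all four sets be empty. In particular $P_b=\emptyset$. The block is
$$R_{b-1},U_{b-1},F_{b-1},P_{b-1},\ \dots,\ R_0,U_0,F_0,P_0 .$$

For property 1, to decide membership of $t$ or $\langle t,x\rangle$, run the algorithm for $t$ steps. If $d_j$ has not appeared, the answer is no. Otherwise we know $d_j$ and $t_j$, and $g$ decides the rest. Property 3 holds because $P_0\neq\emptyset$ and $\ell_0\ge k$.

For property 2 we use two observations.

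* $P_{j+1}\ne\emptyset$ if and only if $j<r$. In that case its element reveals $g{\upharpoonright}(\ell_j+1)$, because $\ell_j\le\ell_{j+1}$. From this string we can compute all four sets with index $j$.
* Since $d_r$ is correct, $c_r=w(n_r)$. Hence $I(c_r)=V_{n_r}$ and $R_r=\emptyset$.

The following enumerations do not require knowing $r$.

*Enumerating $R_j$.* Search for an element of $P_{j+1}$. If one is found, use it to enumerate $R_j$. If there is none, then $j\ge r$ and $R_j=\emptyset$.

For each of the other three sets, first wait for $d_j$ to appear. If it never does, we correctly enumerate nothing.

*Enumerating $U_j$.* Enumerate $\langle t_j,x\rangle$ whenever $x\in V_{n_j,t}$ for some $t\ge t_j$ with $t\notin R_j$. By the definition of $R_j$, this produces only elements of $U_j$. If $j=r$, it produces all of them. In parallel, search for an element of $P_{j+1}$, and if one is found, use it to enumerate all of $U_j$. This covers the case $j<r$.

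*Enumerating $F_j$.* Enumerate $t_j$ on finding an $x$ with $\langle t_j,x\rangle\notin U_j$.

*Enumerating $P_j$.* First compute $c_j$. It is 0 if $t_j\notin F_j$, and otherwise it is one more than the least $x$ with $\langle t_j,x\rangle\notin U_j$. If $t_j\notin R_j$, then $g{\upharpoonright}(\ell_j+1)=d_j[c_j]$. If $t_j\in R_j$, then $j<r$, and we read $g{\upharpoonright}(\ell_j+1)$ from $P_{j+1}$. In either case we obtain the element of $P_j$. ∎

As a special case we recover a fact that, for sets, is due to Jockusch and Shore.

**Corollary 4.** *Every ω-c.e. function $g$ is Turing equivalent to an ω-REA set.*

*Proof.* The function $w(n)=n$ is admissible. For each successive value $\gamma$ of the approximation to $g{\upharpoonright}(k+1)$, enumerate the description $(\gamma(k),\gamma{\upharpoonright}k,\gamma{\upharpoonright}k)$. Apply Lemma 3. ∎

## 4. Proof of Theorem B

Choose a computable $p$ such that $n\in S$ if and only if $W_{p(n)}$ is finite. Put
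$$w(n)=\begin{cases}1+|W_{p(n)}|&\text{if }n\in S,\\0&\text{otherwise.}\end{cases}$$
Then $I(w(n))=\{x:x<|W_{p(n)}|\}$, so $w$ is admissible. Also $\min(w(n),1)=S(n)$, and $w(n)$ is uniformly computable from $0'$ and the bit $S(n)$.

### Step 1. Simultaneous splitting

Consider the following procedure on input $(\sigma,n)$. Regard $W_n$ as a set of strings, and ask whether $\sigma$ has an extension in $W_n$. If so, let $\rho$ be the extension supplied by the answer. If not, let $\rho=\sigma$. Put $L=\{0,\dots,n\}$.

An *attempt* starts with $(\rho_0,\rho_1)=(\rho^\frown0,\rho^\frown1)$ and applies the refining steps for $e\in L$ in increasing order.

* If the step for $e$ fails at $j$, replace $\rho$ by the current $\rho_j$, delete $e$ from $L$, and start a new attempt.
* If no step fails, output the current pair.

There are at most $n+2$ attempts. So this is a bounded procedure, with a bound depending only on $n$. Let $\pi^0(\sigma,n),\pi^1(\sigma,n)$ be its true output. Both strings extend $\sigma$, and they have the following properties.

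* **(Gen)** If $\sigma$ has an extension in $W_n$, then both strings have an initial segment in $W_n$.
* **(Split)** For each $e\le n$, either the two strings have incomparable $e$-images, or they have a common initial segment that is not $(e,2)$-wide.

In (Split), the first alternative holds if $e$ remains in $L$, and the second if $e$ was deleted. Both properties persist when the strings are extended.

By Lemma 1, the pair has a computable approximation $(\pi^0_t,\pi^1_t)(\sigma,n)$ with at most $a(n)$ changes, for some computable $a$. The approximating strings given by that lemma also extend $\sigma$.

### Step 2. Padding

Fix $(\sigma,n)$. For $t>|\sigma|$ we define strings $\tau^0_t,\tau^1_t$ of a common length $\ell_t$. Start with $\tau^i_{|\sigma|+1}=\sigma^\frown i$.

At a later time $t$, suppose that both $\pi^i_t$ have length at most $t$, and that $\pi^i_t\not\preceq\tau^i_{t-1}$ for some $i$. Then, for both $i$, let $\tau^i_t$ be $\pi^i_t$ padded with zeros to length $t$. Otherwise leave the pair unchanged.

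The following properties hold.

* **(i)** $\sigma\preceq\tau^i_t$ and $|\sigma|<\ell_t\le t$.
* **(ii)** If the pair changes at time $t$, then $\ell_t=t$.
* **(iii)** The pair changes at most $a(n)+1$ times, since it changes at most once in any interval on which $(\pi^0_t,\pi^1_t)$ is constant.

The limits $\tau^i(\sigma,n)$ are uniformly computable from $0'$. They extend $\pi^i(\sigma,n)$, so they satisfy (Gen) and (Split).

Now let $\sigma_0$ be the empty string, and define
$$\sigma_{n+1}=\tau^{S(n)}(\sigma_n,n)^\frown w(n),\qquad g=\bigcup_n\sigma_n .$$
Clearly $g\le_TS\oplus0'$.

### Step 3. The function $g$ has ω-REA degree

Given $\eta=g{\upharpoonright}k$ and $t>k$, compute a description $D_t$ as follows. Let $\eta_0$ be the empty string. On reaching $(\eta_n,n)$:

* if $\ell_t(\eta_n,n)<k$, put $\eta_{n+1}=\eta{\upharpoonright}(\ell_t(\eta_n,n)+1)$ and continue;
* otherwise stop, and output $D_t=(n,\tau^0_t(\eta_n,n),\tau^1_t(\eta_n,n))$.

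By (i), the lengths of the $\eta_n$ increase strictly. So the run stops at some $n\le k$, and the length of $D_t$ lies in $[k,t]$.

Compare the runs at times $t$ and $t+1$. They are identical unless the pair of strings changes at time $t+1$ for some argument $(\eta_n,n)$ visited at time $t$. In that case take the least such $n$. The new run reaches the same argument $(\eta_n,n)$. By (ii) it finds length $t+1>k$ there, and stops.

Hence every change in $D_t$ increases its length, and every run visits only arguments that were visited at time $k+1$. By (iii), $D_t$ changes at most $\sum_{n\le k}(a(n)+1)$ times.

For large $t$, the approximations have settled at all the arguments $(\sigma_n,n)$ with $n\le k$. By induction on $n$, the run then has $\eta_n=\sigma_n$ at every level it visits. If it stops at level $n$, then $D_t[w(n)]=\sigma_{n+1}\prec g$. So the final description is correct.

Enumerating the successive values of $D_t$ therefore satisfies the hypotheses of Lemma 3. Let $C_S\equiv_Tg$ be ω-REA.

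### Step 4. Genericity

By (Gen), for each $n$, either $g$ has an initial segment in $W_n$, or $\sigma_n$ has no extension in $W_n$. Thus $g$ is 1-generic in Baire space.

Code a string $\sigma$ by the binary string $0^{\sigma(0)}1\,0^{\sigma(1)}1\cdots0^{\sigma(|\sigma|-1)}1$. Every binary extension of the code of $\sigma$ can be extended to the code of an extension of $\sigma$. It follows that the infinite code of $g$ is a 1-generic set, of the same degree as $g$. By (G2), $g$ is noncomputable and
$$g'\equiv_Tg\oplus0'\le_TS\oplus0'.$$

### Step 5. Decoding

Let $B=\Phi_e^g$ be a noncomputable set, and let $n\ge e$. A common initial segment of $\tau^0(\sigma_n,n)$ and $\tau^1(\sigma_n,n)$ is an initial segment of $g$, so it is $(e,2)$-wide by Lemma 2(a). By (Split), these two strings have incomparable $e$-images.

Given $\sigma_n$, the oracle $0'$ computes the two strings. The oracle $B$ then determines $S(n)$ as the unique $i$ such that the $e$-image of $\tau^i(\sigma_n,n)$ is an initial segment of $B$. From this bit, $0'$ computes $w(n)$, and hence $\sigma_{n+1}$.

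Starting with the finite data $\sigma_e$ and $S{\upharpoonright}e$, we obtain $S\le_TB\oplus0'$. Therefore
$$S\oplus0'\le_TB\oplus0'\le_TB'\le_Tg'\le_TS\oplus0'.\qquad∎$$

## 5. Proofs of Proposition C and Theorem A

### Proof of Proposition C

We build functions $g_0,g_1$ in rounds. In each round we choose one branch on each side. A requirement dictates the branch on one side. We choose the other so that the sum of the two branch numbers records what happened, together with one bit of the halting set $K$.

**Construction.** The *state* at round $n$ consists of strings $\sigma^0_n,\sigma^1_n$ and a finite set $E_n$ of *retired* numbers. Initially all three are empty. A number $r$ is *active* at round $n$ if $2r<n$ and $r\notin E_n$.

Put $N=2n+2$, and let $\rho^i_j=\sigma^i_n{}^\frown j$ for $i<2$ and $j<N$. Take the active numbers $r=2e+i$ (with $i<2$) in increasing order. For each, apply the refining step for $e$ to the tuple $(\rho^i_j)_{j<N}$. Stop at the first failure, if there is one.

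*Case 1: the step belonging to $r=2e+i$ fails at $j$.* Put $r^*=r$, $j_i=j$, and $E_{n+1}=E_n\cup\{r\}$.

*Case 2: no step fails.* Put $r^*=n$ and $E_{n+1}=E_n$. Write the number of earlier rounds in Case 2 as $2e+i$ with $i<2$. Ask whether $\varphi_e(|\sigma^i_n|)$ converges to 0. Put $j_i=1$ if it does, and $j_i=0$ otherwise.

In either case, ask whether $n\in K$, and choose $j_{1-i}<N$ so that
$$j_0+j_1\equiv2r^*+K(n)\pmod N.\tag{$*$}$$
Let $\sigma^0_{n+1}$ and $\sigma^1_{n+1}$ be the current values of $\rho^0_{j_0}$ and $\rho^1_{j_1}$. Finally put $g_i=\bigcup_n\sigma^i_n$.

**The degrees are ω-REA and nonzero.** The first $k+1$ rounds form a bounded procedure that determines $g_i(k)$. By Lemma 1, each $g_i$ is ω-c.e. By Corollary 4, there are ω-REA sets $A_i\equiv_Tg_i\le_T0'$.

Since $|E_n|\le n/2$, Case 2 occurs infinitely often. Since $g_i(|\sigma^i_n|)=j_i$, these rounds ensure $g_i\ne\varphi_e$ for all $e$ and $i$. So both $A_i$ are noncomputable.

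**Decoding.** For $i=0,1$, let $B_i=\Phi_{e_i}^{g_i}$ be a noncomputable set, and put $r_i=2e_i+i$. If $r_i$ were retired at some round, $g_i$ would extend a string that is not $(e_i,N)$-wide, contrary to Lemma 2(a). So neither $r_i$ is ever retired.

Let $m=\max(r_0,r_1)$. Choose $n_0>2m$ such that no number $r\le m$ is retired during a round $n\ge n_0$. We show that, from the state at a round $n\ge n_0$, the oracle $B_0\oplus B_1$ uniformly computes $K(n)$ and the next state.

All steps belonging to active $r\le m$ succeed, so we can carry them out computably. They include the steps belonging to $r_0$ and $r_1$. Afterwards the strings $\rho^i_j$ $(j<N)$ have pairwise incomparable $e_i$-images, and later steps only extend these strings. Hence $j_i$ is the unique $j$ for which the $e_i$-image of $\rho^i_j$ is an initial segment of $B_i$.

Since $0\le 2r^*+K(n)<N$, equation $(*)$ now gives $r^*$ and $K(n)$. Case 1 occurred if and only if $r^*<n$, so we know $E_{n+1}$. The successful steps are exactly those belonging to active $r<r^*$. Carrying them out gives $\sigma^0_{n+1}$ and $\sigma^1_{n+1}$.

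Starting from the state at round $n_0$, we obtain $K\le_TB_0\oplus B_1$. The reverse reduction holds because $A_0,A_1\le_T0'$. ∎

### Proof of Theorem A

Let $C=C_S$ for $S=0''$, and take $A_0,A_1$ from Proposition C. Theorem B with $B=C$ gives $C\oplus0'\equiv_T0''$.

If $C\wedge X=0$ fails, then $X$ computes a noncomputable $B\le_TC$. Hence $0''\le_TB\oplus0'\le_TX\oplus0'$. This proves the "moreover" clause.

If statement 2 fails, then Proposition C also gives $0'\le_TX$, so $0''\le_TX$. Thus 1 implies 2. That 2 implies 3 is immediate. That 3 implies 1 follows from the second result of Gerdes quoted in Section 1. ∎

## 6. Proof of Theorem D

A function $u$ is *$Z$-escaping* if, for every function $h\le_TZ$, there are infinitely many $n$ with $u(n)>h(n)$. The key point is that finitely many $\Pi^0_2$ singletons not below $Z$ compute functions that escape simultaneously.

**Lemma 5.** *For every $\Pi^0_2$ singleton $D$ there is a nondecreasing $f_D\le_TD$ with the following property. If $D\not\le_TZ$, then $f_D$ is $Z$-escaping, and so is $\min(u,f_D)$ for every nondecreasing $Z$-escaping $u$.*

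*Proof.* There is a computable tree $T\subseteq\omega^{<\omega}$ with a unique path $p$, and $p\equiv_TD$. This is standard: pair $D$ with the least-witness function of its $\Pi^0_2$ definition (see [G2, §2]). Put $f_D(k)=\max_{x\le k}p(x)$.

Suppose $D\not\le_TZ$, and let $h\le_TZ$. We may assume that $h$ is nondecreasing. For each $n$, consider
$$T_n=\{\sigma\in T:\ \sigma(x)\le h(\max(x,n))\text{ for all }x<|\sigma|\}.$$
This tree is $Z$-computable and $Z$-computably bounded. If it were infinite, then by König's lemma $p$ would be its unique path, and so $p\le_TZ$. Thus $T_n$ is finite, and $Z$ can uniformly find $M(n)>n$ such that $T_n$ has no string of length $M(n)$.

It follows that $p(x)>h(\max(x,n))$ for some $x<M(n)$. Taking $k=\max(x,n)$, we conclude that
$$\text{for every $n$ there is $k$ with } n\le k<M(n)\text{ and }f_D(k)>h(k).$$
In particular $f_D$ is $Z$-escaping.

Now let $u$ be nondecreasing and $Z$-escaping. Then $u(n)>h(M(n))$ for infinitely many $n$. For each such $n$, the corresponding $k$ also satisfies $u(k)\ge u(n)>h(M(n))\ge h(k)$. ∎

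For a set $G\le_T0'$ with a fixed computable approximation $G(x,t)$, and a function $f$, define $G[f](x)=G(x,f(x))$. Then $G[f]\le_Tf$.

**Lemma 6.** *Let $G_0,\dots,G_m\le_T0'$ have a join that is 1-generic relative to $Y$. Let $f_0,\dots,f_m$ be nondecreasing, and suppose that $\min_if_i$ is $Y'$-escaping. Then $G_0[f_0]\oplus\dots\oplus G_m[f_m]$ is 1-generic relative to $Y$.*

*Proof.* View the join of the $G_i$ and the join of the $G_i[f_i]$ as sequences $G$ and $H$ over the alphabet $\{0,1\}^{m+1}$. Say that a string over this alphabet *decides $e$* if it has an initial segment in $W_e^Y$ or has no extension in $W_e^Y$. This property is decidable from $Y'$ and persists under extension.

By (G2), for each $a$ there is $b(a)>a$ such that $\eta^\frown G{\upharpoonright}[a,b(a))$ decides every $e\le a$, for each of the finitely many $\eta$ of length $a$. Since $G\le_TY'$, we can take $b\le_TY'$.

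Let $h(a)$ be a time after which the approximations to all $G_i{\upharpoonright}b(a)$ are correct. Again we can take $h\le_TY'$.

For infinitely many $a$ we have $f_i(a)>h(a)$ for all $i\le m$. Since the $f_i$ are nondecreasing, $H$ then agrees with $G$ on $[a,b(a))$. So $H{\upharpoonright}b(a)$ decides every $e\le a$. ∎

### Proof of part 1

List the $\Pi^0_2$ singletons not below $0'$ as $D_0,D_1,\dots$. Let $G_0,G_1,\dots$ be the columns of a 1-generic set below $0'$, and put
$$B_i=G_i[f_{D_i}]\le_TD_i .$$

By Lemma 5 and induction, $\min_{i\le m}f_{D_i}$ is $0'$-escaping for every $m$. By (G1) and Lemma 6, each $B_i$ and each $B_0\oplus\dots\oplus B_m$ is 1-generic. By (G2), each $B_i$ is noncomputable, and the Turing ideal generated by the $B_i$ does not contain $0'$.

By Spector's exact pair theorem [Sp], every countable Turing ideal consists of exactly the sets computable from both of some two sets. For our ideal, one of these two sets does not compute $0'$. Call it $X$. It computes every $B_i$.

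If $D$ is a noncomputable $\Pi^0_2$ singleton with $D\wedge0'=0$, then $D=D_i$ for some $i$. The set $B_i$ shows that $D\wedge X=0$ fails. ∎

### Proof of part 2

If both singletons are below $0'$, take $X=0'$. If neither is, take the set $X$ just constructed. So assume $D_0\le_T0'$ and $D_1\not\le_T0'$.

There is a noncomputable $Y\le_TD_0$ with $Y''\equiv_T0''$. If $D_0''\equiv_T0''$, take $Y=D_0$. Otherwise use the theorem of Jockusch and Posner [JP] that every set $A$ with $A''\not\equiv_T(A\oplus0')'$ computes a 1-generic set. This gives a 1-generic $Y\le_TD_0\le_T0'$, which is low by (G2).

Since $Y''\equiv_T0''$, we have $0''\not\le_TY'$. If $D_1\le_TY'$, take $X=Y'$, which computes both $Y$ and $D_1$.

Otherwise $f_{D_1}$ is $Y'$-escaping, by Lemma 5. Since $Y<_T0'$, fact (G3) gives a set $G\le_T0'$ that is 1-generic relative to $Y$. By Lemma 6, the set $B=G[f_{D_1}]\le_TD_1$ is also 1-generic relative to $Y$.

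Take $X=Y\oplus B$. It computes the noncomputable sets $Y\le_TD_0$ and $B\le_TD_1$. By (G2) it does not compute $Y'$. Since $Y'\le_T0''$, it does not compute $0''$. ∎
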